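\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{{\mathcal R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ra}{{\mathcal R}_{\it amplitude}}
\newcommand{\Rs}{{\mathcal R}_{\it space}}
\newcommand{\Rt}{{\mathcal R}_{\it time}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ada}{\mbox{\large $\sqcap$}}
\newcommand{\ade}{\mbox{\large $\sqcup$}}
\newcommand{\bit}{\mathit{Bit}}
\newcommand{\D}{\mathsf{D}\,}
\newcommand{\W}{\mathbb W}
\newcommand{\pa}{\mathbf{PA}}
\newcommand{\cltw}{\mathbf{CL12}}
\newcommand{\cla}{\mathbf{CLA11}}
\newcommand{\clal}{\mathbf{CLA11L}}
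\newcommand{\clas}{\mathbf{CLA11S}}

\title{Clarithmetics beyond regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Japaridze's scheme $\cla$ turns a triple of classes of amplitude, space and time bounds into an arithmetic based on computability logic. He proved the resulting theory sound and complete for the corresponding interactive problems, provided that it is \emph{regular}. Regularity requires, among other things, that space not exceed amplitude, that amplitude be closed under addition, and that time be closed under multiplication. By changing the nonlogical postulates we remove all three requirements. For every constructible triple satisfying the usual normalizations, we give a theory that is complete, and that is sound if and only if the target class is closed under Logical Consequence. No intensionally adequate clarithmetic can exist without this closure. New instances include exponential time, exponential space, linear time and non-size-increasing computability. For $\cla$ itself we weaken the hypotheses of the adequacy theorem, and we show that some change of postulates is unavoidable.
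\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Clarithmetic and regularity}
In computability logic a sentence denotes a game between a machine and its environment, and a \emph{solution} of the sentence is a machine that always wins. \emph{Clarithmetics} are extensions of Peano arithmetic $\pa$ based on this semantics. Their logical rule is Logical Consequence (LC), given by the system $\cltw$ of \cite{cl12}. A solution is measured by its time, its space and its \emph{amplitude}, the last being the size of its moves as a function of the size of the environment's moves.

In \cite{I,II}, Japaridze associates a theory $\cla^\R_\A$ with every triple $\R$ of classes of such bounds and every set $\A$ of supplementary axioms. His main theorem \cite[Theorem 2.6]{I} says that a regular theory of this form is adequate in two senses. \emph{Extensionally}, its theorems represent exactly the problems solvable within $\R$. \emph{Intensionally}, once all true sentences of the language of $\pa$ are added, it proves exactly the sentences solvable within $\R$.

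Regularity excludes several basic classes. It bounds space by amplitude, so a regular theory with polynomial amplitude stays within polynomial space and cannot reach exponential time in general. It closes amplitude under addition, which excludes non-size-increasing computation. It closes time under multiplication, which excludes linear and quasilinear time. It also asks the theory to prove the computability of each of its own bounds.

\subsection{The present results}
There is one obstacle that no choice of postulates can overcome: if a theory with the rule LC proves exactly the sentences solvable within $\R$, then those sentences are closed under LC. Our main result, Theorem \ref{main}, says that for constructible, suitably normalized $\R$ this is the only obstacle. We prove it for two schemes.

The scheme $\clal$ covers all such triples whose time component is closed under multiplication. It is $\cla$ with a predecessor axiom in place of the successor axiom, and with induction replaced by \emph{Lagged Induction}. The scheme $\clas$ has a single nonlogical rule, \emph{Shift Induction}, and needs no closure under multiplication. This rule is closer to the description of a machine than Lagged Induction is; its merit is its range. In both rules the induction variable is quantified blindly. Consequently neither a clock nor the contents of memory ever has to be exchanged as a move, and this is what frees space and time from amplitude.

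Theorem \ref{old} concerns the unmodified $\cla$. It drops the closure of amplitude under addition, and for intensional adequacy it also drops the provability requirement. Proposition \ref{barrier} shows that $\cla$ is unsound for non-size-increasing amplitude, and also when space exceeds a subexponential amplitude.

\subsection{Related work}
As far as we know, \cite{I,II} contain the strongest previous results on tunable clarithmetics; the survey \cite{baby} reports no extension of them. Removing the linear closure of amplitude was proposed in the final remarks of \cite{II}. The device of weakening every literal by a true sentence $\W$, and the notion of a critical formula, are taken from \cite[Section 5]{I}. We use the preservation theorem for LC from \cite{cl12}, and in Section \ref{sold} the soundness results of \cite{II}.

For functions, as opposed to interactive problems, exponential time is captured by a second-order theory of Buss \cite{Buss}. Non-size-increasing polynomial time was studied by Hofmann \cite{Hof} and given an arithmetic by Aehlig, Berger, Hofmann and Schwichtenberg \cite{ABHS}. Our machine simulations are standard. The one in Lemma \ref{lagdec} is a version of simulation on a circular tape, as in \cite{NW}.

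\subsection{How to read this paper}
Section \ref{ssys} defines the systems and states the results. Section \ref{sboot} shows that the systems can follow Turing machine computations, and Section \ref{sinst} lists instances. Sections \ref{scomp} and \ref{ssound} prove completeness and soundness. Section \ref{sold} returns to $\cla$. We assume the basic notions of \cite{cl12}, but none of the proofs in \cite{I}.

\section{The systems}\label{ssys}

\subsection{Language and conventions}
The language is that of $\pa$ with the choice connectives $\sqcap,\sqcup$ and the choice quantifiers $\ada,\ade$. Formulas without these are {\bf elementary}. Negation is applied only to atoms, and other uses of $\neg$ and $\to$ are abbreviations. For elementary $p$ we write $\D p$ for $p\sqcup\neg p$. As in \cite{I}, $|x|$ is the length of the binary numeral for $x$, with $|0|=0$; $\bit(y,x)$ says that bit number $y$ of $x$, counted from the right starting at $0$, is $1$; and $\ominus$ is limited subtraction. We put $|\vec s|=\max_j|s_j|$, which is $0$ for the empty tuple.

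A {\bf bound} is a monotone pterm, that is, a formula defining a monotone $\pa$-provably total function. A {\bf boundclass} is a set of bounds closed under renaming and identifying variables. It is {\bf linearly closed} if it contains $0$ and is closed under successor and $+$, and {\bf polynomially closed} if it is also closed under $\times$. Its linear closure is marked by $^\heartsuit$. As in \cite{cl12}, a bound is used as a complexity measure with all its variables identified. We therefore treat bounds as unary unless we say otherwise, and write $\fb|\vec s|$ for $\fb(|\vec s|)$. The notation $f\preceq\mathcal B$ means that some member of $\mathcal B$ dominates $f$ everywhere, and $\mathcal B\preceq\mathcal C$ means that $\fb\preceq\mathcal C$ for all $\fb\in\mathcal B$. Substitution of a pterm into a formula is performed inside its elementary subformulas.

Let $\R=(\Ra,\Rs,\Rt)$ be a triple of boundclasses. An {\bf $\R$-solution} of a sentence is an HPM (interactive Turing machine) that wins it in amplitude $\fa$, space $\fs$ and time $\ft$, for some bounds $\fa,\fs,\ft$ from the respective components. A sentence with such a solution is {\bf $\R$-solvable}. We use the following facts from \cite{cl12}.

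\begin{description}
\item[(F1)] The {\bf background} $\ell$ is the greatest length of a constant chosen so far by Environment. The bounds $\fa,\fs,\ft$ mean the following, in every play in which Environment moves legally. The constants chosen by the machine have length at most $\fa(\ell)$. At most $\fs(\ell)$ cells of any work tape have been visited. Each move of the machine comes at most $\ft(\ell)$ cycles after the previous move of either player, or after the start. Moves are read from a read-only run tape, and are assembled in a write-only buffer; neither counts as space. If both players move on one cycle, the machine's move is listed first.

\item[(F2)] A legal move resolves a surface occurrence of a choice operator, that is, one not in the scope of another. A run that brings a sentence down to $H$ is won by the machine iff $\|H\|$ is true. Here $\|H\|$ results from replacing the surface $\sqcup$- and $\ade$-subformulas by $\bot$, and the surface $\sqcap$- and $\ada$-subformulas by $\top$. A move by one player never makes a legal move of the other illegal. A strategy may therefore put off attending to the adversary's moves.

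\item[(F3)] LC derives $F$ from $E_1,\ldots,E_n$ when $\cltw$ proves the corresponding sequent. This happens iff a single algorithmic strategy wins $F$ under every interpretation, using the $E_i$ as reusable resources. We justify applications of LC by describing such strategies. In doing so we may assume that the providers of the resources win their games.

\item[(F4)] (\cite[Theorem 11.1]{cl12}, in the form used in \cite[Section 2]{II}.) From a $\cltw$-proof of such a sequent and HPMs $\mathcal N_1,\ldots,\mathcal N_n$ one can effectively construct an HPM $\mathcal M$ with the following property. Suppose that each $\mathcal N_i$ solves $E_i$ in amplitude $\fa$, space $\fs$ and time $\ft$, where $\fa(x)\ge x$, $\fs(x)\ge\log x$ and $\ft(x)\ge\max(x,\fs(x))$. Then for some $b,d$, the machine $\mathcal M$ solves $F$ in amplitude $\fa^b$, space $O(\fs\circ\fa^b)$ and time $O((\ft\circ\fa^b)^d)$. Here $\fa^b$ is the $b$-fold iterate of $\fa$.
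\end{description}

A problem is {\bf representable} in a theory if it is the game denoted by some theorem under the standard interpretation. For a set $\A$ of sentences, $\A!$ is the union of $\A$ with the set of all true elementary sentences. An {\bf extended proof} is one in which each use of LC is accompanied by a $\cltw$-proof.

\subsection{The system $\cla$}
The axioms of $\cla^\R_\A$ are the Peano axioms, the sentences of $\A$, and
\[
\ada x\ade y(y=x')\ \ \text{(Successor)},\qquad \ada x\ade y(y=|x|)\ \ \text{(Log)},\qquad \ada x\ada y\,\D\bit(y,x)\ \ \text{(Bit)}.
\]
Its rules are LC and the following rules of Induction and Comprehension, in which every formula stands for its $\ada$-closure:
\begin{equation}\label{oldrules}
\frac{F(0)\qquad F(x)\to F(x')}{x\le\fb|\vec s|\to F(x)}\ ,\qquad\qquad
\frac{\D p(y)}{\ade w\bigl(|w|\le\fa|\vec s|\wedge\forall y<\fa|\vec s|\,(\bit(y,w)\leftrightarrow p(y))\bigr)}\ .
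\end{equation}
Here $\fb\in\Rt$ and $\fa\in\Ra$ may have several arguments, applied to the lengths of $\vec s$, and $p$ is elementary and does not contain $w$. The formula $F$ is {\bf $\Rs$-bounded}: each of its choice quantifiers is restricted by a condition $|z|\le\fc|\vec r|$, where $\fc\in\Rs$ and the distinct variables $z,\vec r$ are not bound by $\forall$ or $\exists$.

The triple $\R$ is {\bf regular} \cite[Definition 2.2]{I} if the following hold.
\begin{enumerate}
\item For each of its bounds $\fb$, an $\R$-solution of $\ada\vec s\,\ade z(z=\fb|\vec s|)$ can be found effectively.
\item $x\preceq\Ra$, $|x|\preceq\Rs$, and $x^k\preceq\Rt$ for all $k$.
\item All components are linearly closed, and $\Rt$ is polynomially closed.
\item Each component is closed, up to $\preceq$, under substitution of bounds from $\Ra\cup\Rs$.
\item Each triple of its bounds is dominated by one with $|\ft|\le\fs\le\fa\le\ft$.
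\end{enumerate}
The theory is regular if, in addition, $\R$-solutions of the sentences of $\A$ can be found effectively, and the theory proves the sentences in condition 1.

\subsection{Axioms and rules of the new systems}
Both new theories have the Peano axioms, the sentences of $\A$, and the rule LC.

The theory $\clal^\R_\A$ also has the Log and Bit axioms and the {\bf Predecessor axiom} $\ada x\bigl(x=0\sqcup\ade y(x=y')\bigr)$. It has Comprehension as in (\ref{oldrules}), with $\fa$ unary, applied to the maximal length $|\vec s|$, and with $\vec s$ including all free variables of $p$ other than $y$. We call this {\bf max-Comprehension}. Its last rule is {\bf Lagged Induction}:
\begin{equation}\label{lag}
\frac{\ada\vec s\,\bigl(F(0)\wedge\forall x\le\fc|\vec s|\ \neg p(x)\bigr)\qquad
\ada\vec s\,\forall x\bigl(F(x)\wedge\D p(x)\ \to\ F(x')\wedge\D p(x'+\fc|\vec s|)\bigr)}
{\ada\vec s\ F(\fb|\vec s|)}\ .
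\end{equation}
Here $\fb\in\Rt$ and $\fc\in\Rs$, the formula $p$ is elementary, and
\[
F(x)\ =\ \ade z_1\ldots\ade z_m\bigl(z_1\le|\vec s|\wedge\ldots\wedge z_m\le|\vec s|\wedge(q_1\sqcup\ldots\sqcup q_k)\bigr)
\]
with elementary $q_j$. Thus the inductive step consumes one truth value of $p$, and supplies another one that will be needed $\fc|\vec s|+1$ steps later.

The theory $\clas^\R_\A$ has no further axioms and only one further rule. Let $[\vec s]$ be the word $\#s_1\ldots\#s_n$ formed from the binary numerals for $\vec s$. Let $[\vec s]_i$ be its letter number $i$, counted from $0$, or a blank if there is none. Let $\vec v=(i,y,u_1,\ldots,u_m)$. A {\bf shift} $\sigma\vec v$ of $\vec v$ replaces
\[
i\text{ by }i,\ i'\text{ or }i\ominus1;\qquad y\text{ by }y,\ 2y\text{ or }2y+1;\qquad\text{each }u_j\text{ by }u_j,\ 2u_j,\ 2u_j+1\text{ or }\lfloor u_j/2\rfloor .
\]
Let $q_1,\ldots,q_k$ be elementary formulas in $x,\vec v,\vec s$, and let $Q=q_1\sqcup\ldots\sqcup q_k$. Let $\Delta$ be the conjunction of the formulas $\D\bit(0,u_j)$ with the $\sqcup$-disjunction of the four possible values of $[\vec s]_i$. {\bf Shift Induction} is the rule
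\begin{equation}\label{shift}
\frac{\forall\vec s\ q_1(0,\vec0)\qquad\forall\vec s\,\forall x\,\forall\vec v\,\bigl(Q(x,\vec v)\wedge\Delta\ \to\ \bigsqcup_\sigma Q(x',\sigma\vec v)\bigr)}
{\ada\vec s\,\ade y\ \bigsqcup_{j\le k}\bigl(\gamma\to\exists i\,\exists\vec u\ q_j(\fb|\vec s|,i,y,\vec u)\bigr)}\ .
\end{equation}
Here $\fb\in\Rt$ and, for some $\fa\in\Ra$ and $\fc\in\Rs$, the elementary formula $\gamma$ is
\[
\forall x\,\forall\vec v\,\bigl(q_1\vee\ldots\vee q_k\ \to\ i\le\mathrm{length}[\vec s]\ \wedge\ |y|\le\fa|\vec s|\ \wedge\ |\vec u|\le\fc|\vec s|\bigr).
\]

\subsection{Proper triples}
\begin{defi}
A triple $\R$ is {\bf proper} if the following hold.
\begin{enumerate}
\item $\Rs$ and $\Rt$ are linearly closed.
\item $x\preceq\Ra\preceq\Rt$ and $\Rs\preceq\Rt$, and $|\ft|\preceq\Rs$ for all $\ft\in\Rt$.
\item From each bound $\fb$ of $\R$ one can effectively obtain a Turing machine that, on a read-only input of length $\ell$, writes $\fb(\ell)$ in binary, within space and time bounds from $\Rs$ and $\Rt$.
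\end{enumerate}
It is {\bf polynomial} if $\Rt$ is polynomially closed. It is {\bf stable} if any two bounds of $\Ra$ are dominated by a third, and $\fb\circ\fa\preceq\mathcal B$ for every component $\mathcal B$, every $\fb\in\mathcal B$ and every $\fa\in\Ra$.
\end{defi}

In a proper triple $|x|\preceq\Rs$, and constant factors in space and time may be ignored. Every regular triple is proper, polynomial and stable. For condition 3, simulate the solution given by regularity and store its move; there is room for it by regularity condition 5.

\subsection{Main results}
\begin{thm}\label{main}
Let $\R$ be proper and let $\A$ be a set of $\R$-solvable sentences. Let $T_\A$ be $\clas^\R_\A$ or, if $\R$ is polynomial, either of $\clas^\R_\A$ and $\clal^\R_\A$.
\begin{enumerate}
\item {\bf Completeness:} Every problem denoted by an $\R$-solvable sentence is representable in $T_\A$, and every $\R$-solvable sentence is provable in $T_{\A!}$.
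\item {\bf Criterion of adequacy:} All theorems of $T_{\A!}$ are $\R$-solvable if and only if the set of $\R$-solvable sentences is closed under LC. In that case $T_\A$ is extensionally adequate and $T_{\A!}$ is intensionally adequate.
\item {\bf Constructive soundness:} This closure holds whenever $\R$ is stable and, in addition, $\R$ is polynomial or $\Ra\preceq\Rs$. In these cases, if $\R$-solutions of the sentences of $\A$ can be found effectively, then an $\R$-solution can be effectively extracted from every extended $T_{\A!}$-proof.
\end{enumerate}
\end{thm}

In particular, when $\cla^\R_\A$ is regular, the new theories represent the same problems as it does, and over $\A!$ they prove the same sentences.

\begin{thm}\label{old}
Suppose that $\R^\heartsuit=(\Ra^\heartsuit,\Rs,\Rt)$ is regular, $\R$ is stable, $x+1\preceq\Ra$ and $\Rs\preceq\Ra$. Suppose that $\R$-solutions of the sentences of $\A$ can be found effectively.
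\begin{enumerate}
\item $\cla^\R_{\A!}$ proves exactly the $\R$-solvable sentences, and $\R$-solutions can be effectively extracted from its extended proofs.
\item $\cla^\R_\A$ is extensionally adequate, provided that it proves $\ada s\ade z(z=\fb|s|)$ for all unary $\fb\in\Rs\cup\Rt$, and that for some $\fa_0\in\Ra$, $\fc_0\in\Rs$ and $\ft_0\in\Rt$ it proves
\begin{equation}\label{low}
\forall x\bigl(x<\fa_0(x)\ \wedge\ |x|\le\fc_0(x)\ \wedge\ x\le\ft_0(x)\bigr).
\end{equation}
\end{enumerate}
\end{thm}

The provability of (\ref{low}) is implicit in \cite[Section 3]{I}, where $u+v$ is used as an amplitude and time bound and $|u|$ as a space bound. With this understood, Theorem \ref{old} contains the main theorem of \cite{I}.

\section{Bootstrapping}\label{sboot}

\subsection{Tracking a computation}
A {\bf transducer} $K$ is a deterministic multitape Turing machine whose input is a word $[\vec c]$. The input head is read-only and stays on that word or on the blank following it. The machine has halting states $1,\ldots,k$, where $k\ge0$, and prints at most one bit per step on a write-only tape.

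Fix $\fa\in\Ra$, $\fs\in\Rs$ and $\ft\in\Rt$. A tuple $\vec c$ is {\bf tame} for $K$ if, on input $[\vec c]$, the machine never visits more than $\fs|\vec c|$ cells of a work tape, and one of two things happens. Either it runs forever and prints nothing, or it halts within $\ft|\vec c|$ steps, having printed a numeral of length at most $\fa|\vec c|$.

\begin{defi}\label{track}
A theory is {\bf tracking} if, for all $K,\fa,\fs,\ft$, there are elementary formulas $g_0(\vec s,w),\ldots,g_k(\vec s,w)$ such that the theory proves
\[
\ada\vec s\,\ade w\,(g_0\sqcup\ldots\sqcup g_k),
\]
and the following hold for all tame $\vec c$ and all $d$. If $g_0(\vec c,d)$ is true, then $K$ runs forever. If $j\geq1$ and $g_j(\vec c,d)$ is true, then $K$ halts in state $j$ having printed $d$.
\end{defi}

The last two conditions only have to be true. The theory is not asked to prove them.

\subsection{Tracking by Shift Induction}
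\begin{lemma}\label{strack}
If $\Rs$ and $\Rt$ are linearly closed, then $\clas^\R_\emptyset$ is tracking.
\end{lemma}

\begin{proof}
Code the letters of $K$ by bit blocks of a fixed length, the blank by a block of zeros. Represent each work tape by two numbers, holding the parts on the two sides of the head, with the nearest letters in the lowest bits. Let $i$ be the position of the input head and $y$ the number printed so far. One step of $K$ is then carried out by a bounded number of shifts. Each shift is determined by a finite control state, the letter $[\vec s]_i$ and the parities of the $u_j$. In a halting state let the identity shift be repeated forever.

Let $q_j(x,\vec v)$ naturally arithmetize ``after $x$ shifts the control state is $j$ and the registers hold $\vec v$'', with $1$ now denoting the initial state. Then $\pa$ proves the first premise of (\ref{shift}), and also proves the implication corresponding to each line of the transition table. The second premise follows from these by LC: wait until the antecedent is resolved, and answer according to the table.

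Apply (\ref{shift}) with the given $\fa$, and with $\fc\ge\kappa(\fs+1)$ and $\fb\ge\kappa(\ft+1)$ for a large constant $\kappa$. For each halting state of $K$, take the corresponding disjunct of the conclusion as its formula $g$. Let $g_0$ be the $\vee$-disjunction of the remaining disjuncts. On a tame tuple $\gamma$ is true, and if $K$ halts at all, it does so within $\fb|\vec c|$ shifts. The conditions of Definition \ref{track} follow.
\end{proof}

\subsection{Tracking by Lagged Induction}
In this subsection $\R$ is proper and polynomial. An {\bf acceptor} is a transducer that prints nothing and has a distinguished accepting state. A theory {\bf decides acceptors} if, for every acceptor $K$ and all $\fs\in\Rs$ and $\ft\in\Rt$, it proves $\ada\vec s\,\D h(\vec s)$ for some elementary $h$ with the following property. Whenever $K$ on $[\vec c]$ stays within space $\fs|\vec c|$, and accepts either within $\ft|\vec c|$ steps or not at all, $h(\vec c)$ is true iff $K$ accepts.

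\begin{lemma}\label{dectrack}
A theory that is closed under LC and max-Comprehension, and decides acceptors, is tracking.
\end{lemma}

\begin{proof}
Given $K,\fa,\fs,\ft$, let $K_j$ accept iff $K$ halts in state $j$. Let $K_*$, on input $(y,\vec c)$, run $K$ on $\vec c$ and count the bits printed. If $K$ halts after printing $m>y$ bits, $K_*$ runs it again and accepts iff the $(m-y)$th printed bit is $1$. For tame $\vec c$ we have $m\le\ft|\vec c|$. Since $|\ft|\preceq\Rs$, these acceptors obey suitable bounds from $\Rs$ and $\Rt$ whenever $\vec c$ is tame. Let $h_j(\vec s)$ and $h_*(y,\vec s)$ be their formulas. Put $g_0=\neg h_1\wedge\ldots\wedge\neg h_k$ and
\[
g_j\ =\ h_j(\vec s)\ \wedge\ |w|\le\fa|\vec s|\ \wedge\ \forall y<\fa|\vec s|\,\bigl(\bit(y,w)\leftrightarrow h_*(y,\vec s)\bigr).
\]
To win $\ade w(g_0\sqcup\ldots\sqcup g_k)$, obtain $w$ by max-Comprehension applied to $\D h_*$, decide every $h_j$, and choose accordingly. The two truth conditions are immediate.
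\end{proof}

A {\bf rewinding machine} has one work tape and, in place of an input head, a counter $z_j\le|c_j|$ for each input $c_j$, initially $0$. It sees whether $z_j=0$ and, if not, it sees bit number $z_j-1$ of $c_j$. In a step it may decrement a positive $z_j$, or reset $z_j$ to $|c_j|$. Every acceptor can be simulated by a rewinding machine. Merge the work tapes into tracks, keep the position of the input head in binary, and fetch each input letter by resetting the counters and running through the input. This costs a polynomial slowdown and logarithmic additional space, so the bounds remain within $\Rs$ and $\Rt$.

\begin{lemma}\label{lagdec}
$\clal^\R_\emptyset$ decides acceptors, and hence is tracking.
\end{lemma}

\begin{proof}
We may assume that $K$ is a rewinding machine with bounds $\fs,\ft$. We replace its work tape by a delay line with a parameter $C$. At each tick $x$, a finite automaton receives a bit $e(x)$ from the line and sends a bit into it, which becomes $e(x+C+1)$. We set $e(x)=0$ for $x\le C$. The automaton has the same access to the counters as $K$, and does not depend on $C$.

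Write the visited part of the tape of $K$ as a word with the scanned letter marked. Code each letter by a block of $r$ bits beginning with $1$. The automaton first sends the initial word, and then repeats the following pass. It sends zeros until it receives a $1$. It then reads the incoming word block by block, up to the first block beginning with $0$. Lagging two blocks behind, it sends the word of the next configuration. This is possible because each new letter depends only on the old letter in that position, its two neighbors, the state and what the counters show. At the end of the pass it updates the state and the counters. Once $K$ halts, the automaton stays forever in an accepting or a rejecting state.

Suppose that $K$ stays within space $S$ and that $C\ge r(S+4)$. Then every word is sent completely before its first bit returns, and successive words are separated by at least a block of zeros. So the simulation is correct, and successive passes begin $C+1+2r$ ticks apart. Choose
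\[
\fc\in\Rs\ \text{ with }\ \fc\ge r(\fs+4),\qquad\fb\in\Rt\ \text{ with }\ \fb\ge(\ft+2)(\fc+1+2r).
\]

Now arithmetize the run of the automaton on $\vec s$ with $C=\fc|\vec s|$. Let $p(x)$ say that $e(x)=1$. Let $q_j(x,\vec z)$ say that at tick $x$ the state is $j$ and the counters hold $\vec z$, and form $F(x)$ from these as in (\ref{lag}). The run is defined by primitive recursion, whether or not it simulates $K$ correctly. So $\pa$ proves its recursion equations, and proves that the counters never exceed $|\vec s|$.

Argue in $\clal^\R_\emptyset$. For the first premise of (\ref{lag}), choose zeros and the initial state. For the second, wait until the antecedent reveals the counters, the state and $e(x)$. The Predecessor axiom tells us whether $z_j=0$, and otherwise gives $z_j-1$. The Bit axiom gives the corresponding input bit, and the Log axiom gives $|s_j|$. Hence we know the next state, the next counter values and the bit $e(x'+C)$, and we resolve the consequent accordingly.

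Lagged Induction yields $\ada\vec s\,F(\fb|\vec s|)$. This gives $\ada\vec s\,\D h$ by LC, where $h$ says that the state at tick $\fb|\vec s|$ is accepting. By the choice of $\fc$ and $\fb$, this $h$ is as required. Lemma \ref{dectrack} finishes the proof.
\end{proof}

\section{Some instances}\label{sinst}
In the table, $x$ alone denotes the boundclass consisting of the variables, and ``poly'' denotes the polynomial closure of $\{x\}$. The other entries denote the evident linear or polynomial closures.

\begin{center}
\begin{tabular}{llll}
amplitude & space & time & \\ \hline
$x$ & $O(|x|)$ & poly & non-size-increasing logarithmic space\\
$x$ & poly & poly & non-size-increasing polynomial time\\
$O(x)$ & poly & $2^{\rm poly}$ & polynomial space, linear amplitude\\
$O(x)$ & $2^{O(x)}$ & $2^{O(x)}$ & E\\
poly & $2^{\rm poly}$ & $2^{\rm poly}$ & EXP\\
poly & $2^{\rm poly}$ & $2^{2^{\rm poly}}$ & EXPSPACE\\ \hline
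$x$ or $O(x)$ & $O(x)$ & $O(x)$ & linear time\\
$O(x)$ & $O(x^j)$ & $O(x^k)$ & for any fixed $1\le j\le k$\\
quasilinear & quasilinear & quasilinear & quasilinear time
\end{tabular}
\end{center}

All these triples are proper and stable. The closure and domination conditions hold by inspection. For constructibility, count the input length in binary and use school arithmetic, writing a power $2^m$ as a $1$ followed by $m$ zeros.

The first six triples are polynomial, so Theorem \ref{main} gives adequacy and constructive soundness for both schemes, with no supplementary axioms. In the last three $\Ra\preceq\Rs$, so it gives the same for $\clas$. None of the nine is regular, and for the first six $\cla^\R_{\emptyset!}$ is unsound by Proposition \ref{barrier}.

As an instance of Theorem \ref{old}, let $\Ra$ consist of the terms $x,x',x'',\ldots$, with logarithmic space and polynomial time. Clause 1 applies at once, and (\ref{low}) is provable in $\pa$. The space and time bounds, applied to $|s|$, are built from $0$, $|s|$ and $||s||$ by successor, $+$ and $\times$. All numbers involved are $\pa$-provably at most polynomial in $|s|$, and so have logarithmic length. Their sums are therefore computed by Induction from the Successor axiom, and their products by a second Induction from sums. So clause 2 applies too, and $\cla$ itself is adequate for amplitude $x+O(1)$ with logarithmic space and polynomial time.

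\section{Extensional and intensional completeness}\label{scomp}

\subsection{Stages and prompt branches}
Let $X$ be a sentence. Its {\bf stages} form a finite tree. Each stage $\nu$ carries a formula $E_\nu(\vec s)$, and a position $\Phi_\nu(\vec s)$ in which the chosen constants are left as the variables $\vec s$. The root carries $X$ and the empty position. The children of $\nu$ correspond to the choices available in $E_\nu$. Such a choice either selects a component of a surface choice connective, or instantiates a surface choice quantifier by a new variable, which is appended to $\vec s$. We speak of $\top$-children and $\bot$-children according to who makes the choice. Every legal position of $X$ has the form $\Phi_\nu(\vec c)$, and brings $X$ down to $E_\nu(\vec c)$.

Let $\mathcal M$ solve $X$ in amplitude $\fa$, space $\fs$ and time $\ft$. The {\bf prompt branch} of a legal position $\Phi$ is the computation branch of $\mathcal M$ in which Environment acts as follows. On the first cycle it makes the moves of $\Phi$ that precede the first $\top$-move. On the cycle when the $i$th move of $\mathcal M$ appears, it makes the block of $\bot$-moves that immediately follows the $i$th $\top$-move of $\Phi$. It makes no other moves.

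Call $\Phi$ {\bf attainable} if it is an initial segment of the run of its prompt branch. The move following $\Phi$ in that run, if there is one, is the {\bf next move} at $\Phi$. It is made by $\mathcal M$, and it is legal because $\mathcal M$ wins. We note three facts.
\begin{description}
\item[(A1)] The empty position is attainable. An attainable position remains attainable when it is extended by any legal move of Environment. Indeed, the two prompt branches agree up to the cycle on which the last block is made. (No legal move of $\mathcal M$ can precede the first block, since its buffer is initially empty.)
\item[(A2)] An attainable position remains attainable when it is extended by its next move, since the prompt branch does not change.
\item[(A3)] If $\Phi_\nu(\vec c)$ is attainable and has no next move, then $\|E_\nu(\vec c)\|$ is true. This follows from (F2), because $\mathcal M$ wins the prompt branch.
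\end{description}

\begin{lemma}\label{next}
From $\mathcal M$, $X$ and $\nu$ one can effectively construct a transducer $K_\nu$, whose halting states are the $\top$-children of $\nu$, with the following behavior whenever $\Phi_\nu(\vec c)$ is attainable. It uses space $O(\fs|\vec c|+1)$. If there is no next move, it runs forever and prints nothing. Otherwise it halts within $O(\ft|\vec c|+1)$ steps, in the state corresponding to the next move. It has then printed the constant chosen by that move, if any, and this constant has length at most $\fa|\vec c|$.
\end{lemma}

\begin{proof}
The machine $K_\nu$ simulates the prompt branch. Up to the next move, the run tape of $\mathcal M$ holds an initial segment of $\Phi_\nu(\vec c)$, and $\Phi_\nu(\vec c)$ differs from $[\vec c]$ only by finitely many fixed strings. So $K_\nu$ can supply the run tape from its own input, with constant overhead per cycle. Its finite control records how many moves have appeared and where the simulated head is within the fixed strings. Of the buffer it remembers only the bounded part preceding the constant.

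If the next move occurs, $K_\nu$ clears its tapes, rewinds, and repeats the simulation. This time it prints the constant of that move as it enters the buffer.

In the prompt branch Environment moves legally, and the background is at most $|\vec c|$. This gives the space and amplitude estimates. Environment moves only on the first cycle or simultaneously with $\mathcal M$. Hence, by (F1), each of the boundedly many moves of $\mathcal M$ comes within $\ft|\vec c|+1$ cycles of its previous move or of the start. This gives the time estimate.
\end{proof}

\subsection{The sentence $\W$}
\begin{prop}\label{complete}
Let $\Rs$ and $\Rt$ be linearly closed, and let $T$ be a tracking theory closed under LC. For every $\R$-solvable sentence $X$ there is a true elementary sentence $\W$ such that $T\vdash\overline X$. Here $\overline E$ denotes the result of replacing every literal $L$ of $E$ by $\W\to L$, a negated atom counting as one literal.
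\end{prop}

\begin{proof}
Let $\mathcal M$ be an $\R$-solution of $X$. By Lemma \ref{next} and linear closure, there are bounds from $\R$ for which $\vec c$ is tame for $K_\nu$ whenever $\Phi_\nu(\vec c)$ is attainable. So for each stage $\nu$, the theory proves a sentence
\begin{equation}\label{res}
\ada\vec s\,\ade w\,\Bigl(g_{\nu,0}(\vec s,w)\ \sqcup\ \bigsqcup\nolimits_\mu g_{\nu,\mu}(\vec s,w)\Bigr)
\end{equation}
as in Definition \ref{track}, where $\mu$ ranges over the $\top$-children of $\nu$.

Define elementary formulas $\pi_\nu$ as follows. At the root, $\pi_\nu$ is $\top$. For a $\bot$-child $\mu$ of $\nu$, let $\pi_\mu=\pi_\nu$. For a $\top$-child $\mu$, let $\pi_\mu$ be $\pi_\nu\wedge g_{\nu,\mu}(\vec s,w)$ if $\mu$ introduces a new variable $w$, and $\pi_\nu\wedge\exists w\,g_{\nu,\mu}(\vec s,w)$ otherwise. By induction on $\nu$, using (A1), (A2) and Lemma \ref{next}, the truth of $\pi_\nu(\vec c)$ implies that $\Phi_\nu(\vec c)$ is attainable. Hence, by (A3), the following sentence is true:
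\[
\W\ =\ \bigwedge\nolimits_\nu\forall\vec s\,\forall w\,\bigl(\pi_\nu(\vec s)\wedge g_{\nu,0}(\vec s,w)\to\|E_\nu(\vec s)\|\bigr).
\]

Call $\nu$ {\bf critical} if $\|E_\nu\|$ becomes false when all literals inherited from $X$ are replaced by $\top$. Since $\|E_\nu\|$ is monotone in those literals, it is then false under every interpretation. If $\nu$ is not critical, then $\|\overline{E_\nu}\|$ is true under every interpretation that makes $\W$ false.

We show that $\overline X$ follows by LC from the sentences (\ref{res}). Consider an arbitrary interpretation. Our strategy starts at the root. It maintains a stage $\nu$ and constants $\vec c$ such that $\pi_\nu(\vec c)$ holds, and the moves attended to so far have brought $\overline X$ down to $\overline{E_\nu(\vec c)}$. At such a stage it queries (\ref{res}) at $\vec c$, and receives a constant $d$ and a disjunct.

If the disjunct is $g_{\nu,\mu}$ for a $\top$-child $\mu$, the strategy makes the corresponding move, choosing $d$ if a constant is needed, and passes to $\mu$. If the disjunct is $g_{\nu,0}$, then $\W\to\|E_\nu(\vec c)\|$ holds, and there are two cases.

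\emph{Case 1: $\nu$ is critical.} Then $\W$ is false. From now on the strategy resolves every surface $\sqcup$ or $\ade$ arbitrarily as soon as it appears. The elementarization of the final formula is built from $\top$ and formulas $\W\to L$ by $\wedge,\vee,\forall,\exists$. It is therefore true.

\emph{Case 2: $\nu$ is not critical.} Then $\|\overline{E_\nu(\vec c)}\|$ is true, whether $\W$ is true or false. The strategy waits for a move of Environment that it has not yet attended to. If none comes, it wins. Otherwise it passes to the corresponding $\bot$-child.

The tree is finite, so the strategy always wins.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}\label{sconc}
By Lemmas \ref{strack} and \ref{lagdec}, Proposition \ref{complete} applies to $T_\A$. Since $\W$ is true and elementary, $\overline X$ and $X$ denote the same game. This is extensional completeness. Moreover, $X$ follows by LC from $\overline X$ and $\W$, by copying moves between $X$ and $\overline X$. Since $\W\in\A!$, this is intensional completeness.\qed

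\section{Soundness}\label{ssound}
Throughout this section $\R$ is proper. All constructions of machines are effective. A machine for a sentence $\ada\vec s\,H$ first waits, in constant space, until Environment has chosen constants $\vec c$. We write $\ell=|\vec c|$, and $A,B,C$ for $\fa(\ell),\fb(\ell),\fc(\ell)$. These three numbers can be computed and stored in binary within $\Rs$ and $\Rt$, by applying condition 3 of properness to a longest $c_j$. We use the standard fact that counting in binary from $0$ to $m$, or from $m$ to $0$, takes $O(m+1)$ steps in total.

\subsection{The nonlogical postulates}
\begin{lemma}\label{sshift}
If both premises of Shift Induction have solutions, then its conclusion is $\R$-solvable.
\end{lemma}

\begin{proof}
Let $\mathcal N$ solve the second premise. Our machine performs rounds $x=0,\ldots,B-1$. At the start of round $x$ it holds $j$ and $\vec v=(i,y,\vec u)$ such that $q_j(x,\vec v)$ is true. The first premise provides these for $x=0$. The number $i$ is represented by the position of the run-tape head. The number $y$ is held in the buffer, after the symbol $\#$ and without leading zeros. Each $u_j$ is held as a stack on a tape on which $C$ cells have been marked. Binary counters hold $B-x$ and $A-|y|$.

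In a round, the machine simulates $\mathcal N$ against an adversary who immediately resolves the antecedent, according to $j$, the letter $[\vec c]_i$ and the parities of $\vec u$. The resulting antecedent is true for the actual values of the blind variables. So $\mathcal N$ must choose $\sigma$ and $j'$ such that $q_{j'}(x',\sigma\vec v)$ is true. There are only finitely many ways to resolve the antecedent, and the run of $\mathcal N$ depends on nothing else. Hence this simulation takes constant time and space.

If $\sigma\vec v$ violates one of the size conditions in $\gamma$, then $\gamma$ is false. The machine then submits the current $y$, chooses any disjunct, and wins. Otherwise it performs the shift, in amortized constant time. After $B$ rounds it submits $y$ and chooses the current $j$, and again wins.

The amplitude is at most $A$. Apart from computing $A,B,C$, the space is $O(C+|A|+|B|+|\ell|+1)$ and the time is $O(\ell+A+B+C+1)$. These are within $\R$.
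\end{proof}

\begin{lemma}\label{slag}
If $\R$ is polynomial, then Lagged Induction preserves $\R$-solvability.
\end{lemma}

\begin{proof}
Let $\mathcal N_0$ and $\mathcal N_1$ solve the premises of (\ref{lag}) in space $\fs$ and time $\ft$. A \emph{certificate} for $x$ is a pair $(\vec z,j)$ such that all $z_i\le\ell$ and $q_j(x,\vec z)$ is true. At the start of round $x$, our machine holds a certificate for $x$ and the truth values of $p(x),\ldots,p(x+C)$. For $x=0$ it obtains the certificate by simulating $\mathcal N_0$ on $\vec c$. The initial truth values are all false, because the first premise is solvable.

In round $x$ it simulates $\mathcal N_1$ against an adversary who immediately chooses $\vec c$, and resolves the antecedent by the certificate and the truth value of $p(x)$. Since $\mathcal N_1$ wins for the actual value of $x$, it must supply a certificate for $x+1$ and the truth value of $p(x+1+C)$. The simulation is stopped as soon as it has done so, and the value of $p(x)$ is discarded. After $B$ rounds the machine plays the certificate for $B$, and wins.

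The simulated plays have background at most $\ell$ and boundedly many moves, so each lasts $O(\ft(\ell)+1)$ cycles. The constants $\vec c$ are read from the real run tape. All other simulated moves have length $O(|\ell|+1)$, and are stored. Thus the space is $O(C+|B|+\fs(\ell)+|\ell|+1)$, and the time is polynomial in $B+C+\fs(\ell)+\ft(\ell)+\ell$. The amplitude is at most $\ell$.
\end{proof}

\begin{lemma}\label{scompr}
Let $\R$ be polynomial. The Predecessor, Log and Bit axioms are $\R$-solvable. If the premise of max-Comprehension is $\R$-solvable, then its conclusion follows by LC from $\R$-solvable sentences.
\end{lemma}

\begin{proof}
The three axioms have evident solutions in amplitude $x$, logarithmic space and polynomial time. The conclusion of max-Comprehension follows by LC from the two sentences
\[
\ada\vec s\,\ade v\,(|v|=\fa|\vec s|),\qquad
\ada v\,\ada\vec s\,\ade w\,\bigl(|w|\le|v|\wedge\forall y<|v|\,(\bit(y,w)\leftrightarrow p(y))\bigr),
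\]
together with the true elementary sentence that allows $|v|$ to be replaced by $\fa|\vec s|$ when the two are equal. The first sentence is solved by printing $A$ ones. For the second, simulate the solution of the premise for $y=|v|-1,\ldots,0$, and print the answers without leading zeros. The simulated backgrounds do not exceed the real one, and neither does $|w|$. Space and time are estimated as in Lemma \ref{slag}.
\end{proof}

\subsection{Logical Consequence}
\begin{lemma}\label{slc}
Let $\R$ be stable. If $\R$ is polynomial, or if $\Ra\preceq\Rs$, then LC preserves $\R$-solvability.
\end{lemma}

\begin{proof}
Let $\mathcal N_1,\ldots,\mathcal N_n$ solve the premises $E_1,\ldots,E_n$. Choose common bounds $\fa,\fs,\ft$ for them that satisfy the inequalities in (F4). By stability, $\fa^b\preceq\Ra$, $\fs\circ\fa^b\preceq\Rs$ and $\ft\circ\fa^b\preceq\Rt$ for every $b$. If $\R$ is polynomial, (F4) finishes the proof.

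Now suppose that $\Ra\preceq\Rs$. We must avoid the polynomial slowdown in (F4), and we do so by storing all moves. Recall that $\cltw$ has three kinds of rules. A Choose rule has one premise, obtained by making one of the machine's choices in the succedent or in an antecedent formula; what is chosen for a quantifier is a constant or a variable. Replicate has one premise, in which an antecedent formula is duplicated. Wait requires that the elementarizations of the antecedent formulas classically imply that of the succedent. Its premises include the result of every choice available to the adversary, with a fresh variable standing for a chosen constant.

Our machine walks from the conclusion of the given $\cltw$-proof toward its leaves, storing values for the free variables of the current sequent. It reads all constants of the proof, and all variables that have not received a value, as $0$. It maintains two conditions:
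\begin{itemize}
\item the succedent is the formula reached in the real play by the moves attended to so far;
\item each antecedent formula is reached from some $E_i$ by a stored position that is attainable for $\mathcal N_i$.
\end{itemize}

At a Choose step it either makes the real move, or extends a stored position by a $\bot$-move, which (A1) permits. At a Replicate step it copies a position. At a Wait step it runs the transducers of Lemma \ref{next} for all stored positions in parallel, on fresh tapes, while watching the run tape. If it finds a move of Environment not yet attended to, or if a transducer halts, it records that move and passes to the corresponding premise. In the second case attainability is preserved by (A2). If neither ever happens, then by (A3) the elementarizations of all antecedent formulas are true. So is that of the succedent, and the machine wins.

Let $b$ be the height of the proof, $\ell$ the current background, and $L=\fa^b(\ell)$. Every stored constant has length at most $L$. So the amplitude is at most $L$, and the space is $O(L+\fs(L)+1)$. A Choose or Replicate step takes time $O(L+1)$. A Wait step ended by a transducer takes time $O(L+\ft(L)+1)$. A Wait step ended by a move of Environment finishes $O(L+1)$ cycles after that move or after the beginning of the step, whichever is later. There are at most $b$ steps, so every move of our machine comes within $O(L+\ft(L)+1)$ cycles of the previous move of either player, or of the start. Since $\fa^b\preceq\Ra\preceq\Rs\preceq\Rt$, all these bounds are within $\R$.
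\end{proof}

\subsection{Proof of Theorem \ref{main}(2,3)}
Suppose that the $\R$-solvable sentences are closed under LC. A true elementary sentence is solved by a machine that does nothing. So Lemmas \ref{sshift}--\ref{scompr} show, by induction on proofs, that all theorems of $T_{\A!}$ are $\R$-solvable. Together with clause 1, this gives both kinds of adequacy.

Conversely, suppose that all theorems of $T_{\A!}$ are $\R$-solvable. By clause 1, the $\R$-solvable sentences are then exactly the theorems, and these are closed under LC. This proves clause 2. Clause 3 follows from Lemma \ref{slc} and the effectiveness of the constructions above.\qed

\section{The original system}\label{sold}

\subsection{Bootstrapping without linear amplitude}
\begin{lemma}\label{arith}
Suppose that $\cla^\R_\A$ proves (\ref{low}). Then it proves the $\ada$-closures of
\begin{enumerate}
\item $\D(u<v)$;
\item $x\le|m|\to\bigl(x=0\sqcup\ade z(x=z')\bigr)$;
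\item $\ade w(w=2u)$, \ $\ade w(w=2u+1)$ \ and \ $\ade w(w=\lfloor u/2\rfloor)$.
\end{enumerate}
It is also closed under max-Comprehension.
\end{lemma}

\begin{proof}
Argue in the theory.

(1) Comprehension for the formula $y=y$ gives $v^*=2^{\fa_0|v|}-1$. The Log and Bit axioms tell us whether $\bit(|u|,v^*)$ holds, that is, whether $|u|<|v^*|$. Put $m=v^*$ if so, and $m=u$ otherwise. In both cases $|m|\ge|u|,|v|$. Apply Induction with the bound $\ft_0|m|$ to $\D(u\bmod2^x<v\bmod2^x)$. In the inductive step, the bits of $u$ and $v$ in position $x$ decide the matter if they differ, and otherwise the old answer stands. Finally take $x=|m|$.

(2) Apply Induction with the bound $\ft_0|m|$ to the stated formula, with $z$ restricted by $|z|\le\fc_0|m|$. In the inductive step choose $x$ for $z$.

(3) For $i\in\{0,1\}$ we can decide $\bit(y,2u+i)$. By (1), test whether $y>|u|$; if so, the bit is $0$. Otherwise (2) tells us that $y=0$, in which case the bit is $i$, or gives $z$ with $y=z'$, in which case we use $\D\bit(z,u)$. We can decide $\bit(y,\lfloor u/2\rfloor)$ because it is equivalent to $\bit(y',u)$. Now apply Comprehension with the bound $\fa_0|u|>|u|$.

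For max-Comprehension, use (1) to find the greatest $m$ among $0,\vec s$, and apply Comprehension with the bound $\fa|m|$.
\end{proof}

\subsection{Proof of Theorem \ref{old}}
The hypotheses imply that $\R$ is proper, polynomial and stable.

\paragraph{Soundness.}
The axioms are $\R$-solvable, the Successor axiom because $x+1\preceq\Ra$. The rule LC is covered by Lemma \ref{slc}. Theorems 3.1 and 5.1 of \cite{II} say that, for a regular triple, Comprehension and Induction effectively preserve solvability. Applied to $\R^\heartsuit$, they give solutions of the conclusions within $\Rs$ and $\Rt$. It remains to bring their amplitude down to $\Ra$.

A solution of the conclusion of Comprehension automatically obeys the amplitude bound named in the rule, since a longer move loses. The conclusion of Induction is an $\Rs$-bounded formula. Lemmas 4.1 and 4.2 of \cite{II} effectively convert a solution of such a formula, within a regular triple, into a solution within the same triple whose constants have length at most $\mathfrak G|\vec c|$. Here $\vec c$ are the values of the free variables, and $\mathfrak G\preceq\Rs$. Since $\Rs\preceq\Ra$, the converted machine is an $\R$-solution.

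\paragraph{Completeness.}
Over $\A!$ the sentence (\ref{low}) is an axiom for suitable bounds, so Lemma \ref{arith} applies in both clauses. By Lemma \ref{dectrack}, Proposition \ref{complete} and the argument of Section \ref{sconc}, it suffices to show that the theory decides acceptors.

Let $K$ be a rewinding machine. Represent its work tape by two numbers $\vec u$, as in Lemma \ref{strack}, and count each shift as a step. Choose $\fc\in\Rs$, having $\fc_0$ as a summand, large enough to bound $|\vec u|$ on the inputs concerned. Let $q_j(x,\vec z,\vec u)$ describe the configuration after $x$ steps on input $\vec s$, with the proviso that the machine freezes rather than make $|\vec u|$ exceed $\fc|\vec s|$. Let $G(x)$ be the $\Rs$-bounded formula
\[
|m|=|\vec s|\ \to\ \ade\vec z\,\ade\vec u\ \bigsqcup\nolimits_j q_j(x,\vec z,\vec u),
\]
where every choice quantifier is restricted to lengths at most $\fc|m|$. Lemma \ref{arith} and the Log and Bit axioms allow us to compute a step of $K$. So, provided that we can recognize freezing, Induction gives
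\begin{equation}\label{trace}
x\le\fb|m|\to G(x)
\end{equation}
for every $\fb\in\Rt$. A number $m$ with $|m|=|\vec s|$ is found by Lemma \ref{arith}(1).

Under the hypotheses of clause 2, the theory computes $\fc|m|$ and $\fb|m|$. The first value lets it recognize freezing. Substituting the second for $x$ in (\ref{trace}), it decides whether the state after $\fb|\vec s|$ steps is accepting. For large enough $\fb$, this is the required formula $h$.

For clause 1 neither value is available. Before the above conversion, modify the acceptor so that it computes its own space and time bounds, and rejects if it is about to exceed either. This is possible because $\R$ is proper, and it does not affect acceptance on the inputs concerned. The resulting $K$ halts on \emph{all} inputs, within a space bound from $\Rs$ and a time bound $\ft^*\in\Rt$. For large $\fc$, the statement that it never freezes is true, and hence is an axiom. So (\ref{trace}) is provable.

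Let $h(\vec s)$ say that $K$ accepts. Take $\fb\in\Rt$ with $\fb\ge2\ft^*+1$, take $\fc'\in\Rs$ with $\fc'\ge|\fb|$, and take $\fa\in\Ra$ with $\fa\ge|\fb|$. We search for the halting time by doubling. Apply Induction on $n$, with an induction bound dominating $\fa$, to
\[
H(n)\ =\ \ |m|=|\vec s|\ \to\ \Bigl(\D h\ \sqcup\ \ade\tau\bigl(|\tau|\le\fc'|m|\wedge\tau=2^n\wedge\tau\le\fb|m|\bigr)\Bigr).
\]
For the basis choose $\tau=1$. In the inductive step, if the antecedent decides $h$, copy its answer. Otherwise it supplies $\tau\le\fb|m|$, and (\ref{trace}) supplies the configuration after $\tau$ steps. If $K$ has halted by then, we can decide $h$. If not, then $\tau<\ft^*|m|$, so $2\tau\le\fb|m|$, and we choose $2\tau$.

Finally, Comprehension gives the number $2^{\fa|m|}-1$, and the Log axiom gives its length $n=\fa|m|$. For this $n$ we have $2^n>\fb|m|$. So the provider of $H(n)$ must decide $h$.\qed

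\subsection{A limit of the original system}
\begin{prop}\label{barrier}
Let $\R$ be proper, and suppose that all theorems of $\cla^\R_{\emptyset!}$ are $\R$-solvable. Then $x+1\preceq\Ra$, and $\min(\fc(x),2^x-1)\preceq\Ra$ for every $\fc\in\Rs$.
\end{prop}

\begin{proof}
The first claim follows by playing the Successor axiom on $2^n-1$. Hence (\ref{low}) is true for suitable bounds, and Lemma \ref{arith} applies. Let
\[
F(x)\ =\ \ x\le\fc|s|\to\ade u\bigl(|u|\le\fc|s|\wedge|u|=x\bigr).
\]
We win $F(0)$ by choosing $0$, and $F(x)\to F(x')$ by passing from $u$ to $2u+1$. Induction with a time bound dominating $\fc$ then shows that $\ada s\,\ada x\,F(x)$ is a theorem. Let Environment choose $s$ of length $n$, and $x=\min(\fc(n),2^n-1)$. The background is $n$, and every solution must answer with a constant of length $x$.
\end{proof}

Thus, whenever the amplitude bounds are $o(2^x)$, soundness of $\cla$ forces $\Rs\preceq\Ra$. Indeed, the minimum in the proposition must then equal $\fc(x)$ for all large $x$, and the finitely many remaining values are absorbed if $\Ra$ is stable in the sense above, by composing with a bound that dominates $x+1$.

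\subsection{What remains open}
Theorem \ref{main} does not cover nonconstructible bounds or sublogarithmic space. When time is not closed under multiplication and amplitude is not bounded by space, the theorem reduces adequacy to closure under LC, but we have not determined when that closure holds. For the original $\cla$, we have removed the provability requirement from intensional adequacy only.

\end{document}
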